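\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{open}[theorem]{Open problem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\f}{\mathfrak f}
\newcommand{\Mass}{\mathbf M}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\title[Codimension two submanifolds of Carnot groups]{The least Hausdorff dimension of codimension two submanifolds of Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Gromov's problem of finding the least Hausdorff dimension of a set of given topological dimension in a Carnot group. We solve it in codimension two, in every Carnot group, for linearly locally contractible topological submanifolds. The answer is $Q-c-1$, where $Q$ is the homogeneous dimension and $c$ is the largest step of a model filiform quotient. We also obtain an upper bound in Gromov's H\"older equivalence problem, equal to $5/8$ for the seven-dimensional quaternionic Heisenberg group. Furthermore, $c+1$ is the sharp Sobolev exponent for lifting circle-valued maps that are continuous on some open set. Examples show that the weights of Lie algebra cohomology can miss the value $Q-c-1$ by an arbitrarily large amount. The proofs rest on a unique continuation theorem for closed $2$-forms.
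\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Hausdorff dimension of submanifolds}\

We start from a theorem of Gromov. Let $G$ be a Carnot group of topological dimension $n\ge3$ and homogeneous dimension $Q$, equipped with a Carnot--Carath\'eodory metric. By \cite[Section 2.1]{Gr96},
\begin{equation}\label{eq:hyper}
\dim_H M\ge Q-1\quad\text{for every compact $M\subset G$ of topological dimension $n-1$.}
\end{equation}
This is sharp in every Carnot group. In the same work Gromov raised the problem of finding such bounds in the other dimensions. The next case is the following.

\begin{question}\label{question}
What is the least Hausdorff dimension of a topological submanifold of codimension two in $G$?
\end{question}

The Hausdorff dimension of smooth submanifolds is studied in \cite{Gr96,MV08}, and the comparison with the Euclidean Hausdorff dimension was settled in \cite{BTW09}. For topological submanifolds there are two methods, both from \cite{Gr96}; see also \cite{Pa16}.

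The first method intersects the set with a family of horizontal submanifolds. It answers Question \ref{question} in the Heisenberg groups. It gives the bound $Q-2$ when $G$ contains enough horizontal surfaces, but many Carnot groups contain none.

The second method, developed for H\"older maps, uses weights of differential forms and Rumin's complex \cite{Ru99}. In codimension two it produces the number $Q-w(G)$. Here $w(G)$ is the largest weight in the second cohomology $H^2(\g)$ of the Lie algebra of $G$.

We show that the answer is governed by a different invariant. For $j\ge1$, the \emph{model filiform algebra} $\f_j$ has a basis $X,Y_1,\dots,Y_j$ whose only nontrivial brackets are
\[
[X,Y_i]=Y_{i+1},\qquad 1\le i<j .
\]
Its first layer is spanned by $X$ and $Y_1$. Thus $\f_1=\R^2$, $\f_2$ is the Heisenberg algebra and $\f_3$ is the Engel algebra. Put
\begin{equation}\label{eq:c}
c=c(G):=\max\{j:\text{there is a surjective graded homomorphism }\g\to\f_j\}.
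\end{equation}

A set $M\subset G$ is \emph{linearly locally contractible} if there are $\lambda\ge1$ and $r_0>0$ such that $M\cap B(x,r)$ is contractible in $M\cap B(x,\lambda r)$ whenever $x\in M$ and $r<r_0$. This is the usual scale-invariant topological hypothesis of analysis on metric spaces, see \cite{Se96}. It requires no rectifiability, and holds for instance for all quasisymmetrically embedded spheres. Our main theorem answers Question \ref{question} in this class.

\begin{theorem}\label{thm:main}
Let $M\subset G$ be a nonempty, linearly locally contractible topological manifold of dimension $n-2$. Then
\[
\dim_H M\ge Q-c-1 .
\]
In every Carnot group, equality holds for some homogeneous subgroup $M$.
\end{theorem}

In particular, the least dimension is $Q-2$ if and only if the first Heisenberg group is not a graded quotient of $G$. This includes groups without horizontal surfaces. By Example \ref{ex:gap}, the difference between $Q-c-1$ and $Q-w(G)$ can be arbitrarily large.

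The reason for the improvement is as follows. A submanifold of smaller dimension would lead to a nontrivial closed $2$-form, with distributional coefficients, whose components of weight at most $c+1$ vanish. If $w(G)>c+1$, there is no algebraic obstruction to such a form. However, it satisfies a system that is elliptic in the horizontal directions. By Holmgren's theorem it cannot vanish on an open set.

Linear local contractibility is used to bound the multiplicity of $M$ at each scale. Our proof does not work without it, so the following remains unanswered.

\begin{open}
Does the conclusion of Theorem \ref{thm:main} hold for every compact set of topological dimension $n-2$?
\end{open}

\subsection{H\"older embeddings and circle-valued Sobolev maps}\

Gromov's H\"older equivalence problem asks for which $\alpha$ there is an $\alpha$-H\"older homeomorphism from an open subset of $\R^n$ onto an open subset of $G$; see \cite{Gr96,Pa16,WY18}. From \eqref{eq:hyper} one gets $\alpha\le(n-1)/(Q-1)$. The next theorem has no contractibility hypothesis.

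\begin{theorem}\label{thm:holder}
If $f:[-1,1]^{n-2}\to G$ is injective and $\alpha$-H\"older, then
\[
\alpha\le\frac{n-2}{Q-c-1}.
\]
In particular, this bound holds in the H\"older equivalence problem.
\end{theorem}

For the quaternionic Heisenberg group with $n=7$ and $Q=10$ we obtain $\alpha\le5/8$. For the complex Heisenberg group with $n=6$ and $Q=8$ we obtain $\alpha\le2/3$. The best earlier bounds that we know of are $2/3$ and $5/7$, respectively. We do not claim that the new bounds are optimal.

On a simply connected Euclidean domain, a map in $W^{1,p}(\Omega,\mathbb S^1)$ has a real-valued $W^{1,p}$ lifting if $p\ge2$, and need not have one if $p<2$; see \cite{BZ88,BBM00}. The obstruction is a vortex of codimension two. For the horizontal Sobolev space on $G$ we have the following result.

\begin{theorem}\label{thm:lift}
Let $\Omega\subset G$ be a simply connected domain and let $c+1\le p<\infty$. Suppose that $u\in W^{1,p}_{\rm loc}(\Omega,\mathbb S^1)$ is continuous on some nonempty open set. Then $u=e^{i\vartheta}$ for some $\vartheta\in W^{1,p}_{\rm loc}(\Omega,\R)$. The statement is false for every $1\le p<c+1$.
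\end{theorem}

We do not know whether the continuity assumption can always be removed.

\section{Preliminaries}

We write $a\lesssim b$ if $a\le Cb$ with a constant $C$ that does not depend on the points and scales under discussion. Balls $B(x,r)$ refer to the Carnot--Carath\'eodory metric $d$, Euclidean balls refer to exponential coordinates, and $e$ is the identity of $G$. We set
\[
m:=n-2,\qquad h:=Q-c-1 .
\]

\subsection{Weights of differential forms}
Let $\g=V_1\oplus\dots\oplus V_s$ be the stratification, so that $Q=\sum_j j\dim V_j$, and let $\delta_t$ be the dilations. Fix an inner product for which the layers are orthogonal. Elements of $V_j^*$ have weight $j$, and weights add under the wedge product. The volume form has weight $Q$.

Using the left-invariant coframe, we regard a differential form $\omega$ as a function with values in $\Lambda\g^*$. Its component of weight $v$ is denoted by $\omega_v$. We say that $\omega$ \emph{has weight at least $v$} if its components of smaller weight vanish. We have
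\[
d=d_0+d_1+\dots+d_s,
\]
where $d_j$ raises the weight by $j$. The operator $d_0$ is the algebraic differential of $\g$. The other $d_j$ are first order operators with analytic coefficients. If $X_i$ is a basis of $V_1$ with dual basis $\eta_i$, then $d_1\omega=\sum_i\eta_i\wedge X_i\omega$. Since $V_1$ generates $\g$, the map $d_0$ is injective on $V_j^*$ for $j\ge2$.

\subsection{Currents and straight chains}
Let $\mathcal D^k(U)$ be the space of smooth $k$-forms with compact support in an open set $U$. For a $k$-current $T$ in $U$, put
\[
\Mass_v(T):=\sup\{T(\omega):\omega\in\mathcal D^k(U)\text{ has weight at least }v\text{ and }|\omega|\le1\}.
\]

A \emph{tuple} is an ordered list $\sigma=(x_0,\dots,x_k)$ of points of $G$. A \emph{chain} is a finite integer combination of tuples, with the usual boundary operator. A tuple \emph{meets} a set $E$ if one of its vertices lies in $E$. A statement about chains holds \emph{on $E$} if it holds for the coefficients of the tuples that meet $E$. Note that $\partial z$ on $E$ is determined by $z$ on $E$. A map that moves vertices by at most $r$ is chain homotopic to the identity through the prism operator. This operator replaces $\sigma$ by $k+1$ tuples of diameter at most $\diam\sigma+2r$.

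Following the idea of \cite{Pa16}, we attach to $\sigma$ a \emph{straight simplex} $[\sigma]$. It is defined inductively as the cone from $x_0$ over $[x_1,\dots,x_k]$ along the curves $t\mapsto x_0\exp(t\log(x_0^{-1}y))$. This is a Lipschitz singular simplex. The construction commutes with taking faces, with left translations and with dilations. We write $[z]$ both for the singular chain and for the current attached to a chain $z$. By scaling and compactness, for $k\le n$ and $\diam\sigma\le1$,
\begin{equation}\label{eq:straight}
\diam[\sigma]\lesssim\diam\sigma,\qquad \Mass_h([\sigma])\lesssim(\diam\sigma)^h .
\end{equation}

\subsection{Three classical results}
The first is Holmgren's theorem. The form below follows from the one in \cite[Chapter 3]{Jo82} by the usual reduction to a first order system.

\begin{proposition}\label{prop:holmgren}
Let $u_1,\dots,u_k$ be smooth near the origin of $\R_t\times\R^{n-1}$, and let $N_1,\dots,N_k\ge1$. Suppose that each $\partial_t^{N_i}u_i$ is a linear combination, with real-analytic coefficients, of derivatives of the functions $u_j$ of total order at most $N_j$ and of order less than $N_j$ in $t$. If all $u_i$ vanish for $t<0$, then they vanish near the origin.
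\end{proposition}

Let $F$ be relatively closed in $U$. A nonzero covector at $x\in F$ is an \emph{exterior conormal} if it is conormal at $x$ to the boundary of an open Euclidean ball contained in $U\setminus F$.

\begin{proposition}[{\cite[Th\'eor\`eme 2.1]{Bo69}}]\label{prop:bony}
If all exterior conormals of $F$ annihilate a smooth vector field $X$, then every integral curve of $X$ in $U$ that meets $F$ lies in $F$.
\end{proposition}

\begin{proposition}[{\cite[Lemma 3.27]{Ha02}}]\label{prop:hatcher}
Let $K$ be a compact subset of a topological $m$-manifold $M$. Then $H_k(M,M\setminus K)=0$ for $k>m$. A class in $H_m(M,M\setminus K)$ is zero if its local degree is zero at every point of $K$.
\end{proposition}

\section{Unique continuation for closed $2$-forms}

The number $c$ enters through the next lemma. Its first step is the acyclicity of twisted cohomology of nilpotent Lie algebras, due to Dixmier \cite{Di55}.

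\begin{lemma}\label{lem:algebra}
Let $\eta\in V_1^*\setminus\{0\}$. Suppose that $\beta\in\Lambda^2\g^*$ has weight at least $c+2$, is orthogonal to $d_0\g^*$, and satisfies $d_0\beta+\eta\wedge\beta=0$. Then $\beta=0$.
\end{lemma}

\begin{proof}
Put $D:=d_0+\eta\wedge$. Since $d_0\eta=0$, we have $D^2=0$. Choose $X\in V_1$ with $\eta(X)=1$. Then
\[
\iota_XD+D\iota_X=I+L,\qquad L:=\iota_Xd_0+d_0\iota_X .
\]
The operator $L$ lowers the weight, so $I+L$ is invertible. It commutes with $D$ and with $\iota_X$. Hence the $1$-form $\gamma:=(I+L)^{-1}\iota_X\beta$ satisfies $D\gamma=\beta$ and $\gamma(X)=0$. In components,
\begin{equation}\label{eq:components}
\beta_j=d_0\gamma_j+\eta\wedge\gamma_{j-1},\qquad j\ge2 .
\end{equation}
The left side vanishes for $j\le c+1$. This says exactly that
\[
v\longmapsto\eta(v)X+\gamma_1(v)Y_1+\dots+\gamma_{c+1}(v)Y_{c+1}
\]
is a graded homomorphism $\g\to\f_{c+1}$, where $X,Y_i$ now denote the basis of $\f_{c+1}$. If $\eta$ and $\gamma_1$ were linearly independent, it would be onto the first layer and hence surjective, contrary to \eqref{eq:c}. So $\gamma_1$ is a multiple of $\eta$, and $\gamma(X)=0$ gives $\gamma_1=0$.

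Suppose that $j\ge2$ and $\gamma_{j-1}=0$. By \eqref{eq:components}, the form $\beta_j=d_0\gamma_j$ both lies in $d_0\g^*$ and is orthogonal to it. Thus $d_0\gamma_j=0$, and so $\gamma_j=0$. By induction $\gamma=0$, and therefore $\beta=0$.
\end{proof}

\begin{lemma}\label{lem:uc}
Let $U\subset G$ be a domain and let $A\ne U$ be relatively closed in $U$. Let $\tau$ be a closed distributional $2$-form in $U$, supported in $A$ and of weight at least $c+2$. Then $\tau=d\sigma$ for a distributional $1$-form $\sigma$ supported in $A$ and of weight at least $c+2$.
\end{lemma}

\begin{proof}
We first remove the algebraically exact part of $\tau$, as in the construction of Rumin's complex \cite{Ru99}. For $j=c+2,\dots,s$ in turn, define the $V_j^*$-valued distribution $\sigma_j$ by requiring that $d_0\sigma_j$ be the orthogonal projection of $(\tau-\sum_{i<j}d\sigma_i)_j$ to $d_0V_j^*$. Let $\sigma:=\sum_j\sigma_j$, which is supported in $A$. The form $\tau-d\sigma$ satisfies the hypotheses of the lemma and takes values orthogonal to $d_0\g^*$. We rename it $\tau$ and show that it is zero.

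Left translations commute with $d$ and preserve the coframe. We may therefore average left translates of $\tau$ against a mollifier, and work in a relatively compact subdomain that meets $U\setminus A$. So it suffices to treat smooth $\tau$.

Let $F$ be the support of $\tau$ and let $\nu$ be an exterior conormal at $x\in F$. Suppose that the restriction $\eta$ of $\nu$ to the horizontal space is nonzero. Choose analytic coordinates $(t,y)$ centered at $x$ such that $dt=\nu$ at $x$, up to sign, and $\tau=0$ for $t<0$. We take the sign of $\nu$ so that $dt=\nu$. Fix $N>Q$. For each $v$, apply $\partial_t^{N-v}$ to the equation
\[
(d\tau)_v=d_0\tau_v+d_1\tau_{v-1}+d_2\tau_{v-2}+\dots=0 .
\]
The resulting equations contain derivatives of $\tau_j$ of order at most $N-j$. Since $d_2,d_3,\dots$ have order one, this top order arises only from $d_0$ and $d_1$. The pure derivatives $\beta_j:=\partial_t^{N-j}\tau_j$ enter the $v$-th equation, at the point $x$, through the expression
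\[
d_0\beta_v+\eta\wedge\beta_{v-1}.
\]
By Lemma \ref{lem:algebra}, this linear map of $(\beta_j)_j$ is injective. Composing the equations with a left inverse, we can solve them for all $\partial_t^{N-j}\tau_j$ near $x$, with analytic coefficients. Proposition \ref{prop:holmgren} gives $\tau=0$ near $x$, which contradicts $x\in F$.

Thus every exterior conormal of $F$ annihilates the horizontal vector fields. By Proposition \ref{prop:bony} and Chow's theorem, $F$ is either empty or all of $U$. Since $F\ne U$, we get $\tau=0$.
\end{proof}

All three of our theorems are deduced from the following consequence.

\begin{proposition}\label{prop:vanish}
Let $U\subset G$ be a domain and let $A\ne U$ be relatively closed in $U$. Let $Z_0,Z_1,\dots$ be $m$-currents and $W_1,W_2,\dots$ be $(m+1)$-currents in $U$, all supported in $A$, with $\partial Z_0=0$ and $Z_i=Z_0+\partial W_i$. Suppose that
\[
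\Mass_0(Z_0)<\infty,\qquad \sup_i\Mass_h(W_i)<\infty,\qquad \Mass_h(Z_i)\to0 .
\]
If $\varphi\in\mathcal D^m(U)$ and $d\varphi$ has weight at least $h$ near $A$, then $Z_i(\varphi)\to0$.

In particular, if $d\varphi=0$ near $A$, then $Z_0(\varphi)=0$.
\end{proposition}

\begin{proof}
Give $\mathcal D^m(U)$ the norm $\|\rho\|:=\sup|\rho|+\sup|d\rho|$. Let $E$ be the subspace of all forms $d\psi+\omega+\zeta$, where $\psi\in\mathcal D^{m-1}(U)$, $\omega$ has weight at least $h$, and $\zeta$ vanishes near $A$.

We claim that $\varphi$ lies in the closure of $E$. A continuous functional that vanishes on $E$ has the form $\rho\mapsto\int\tau\wedge\rho$, where $\tau$ is a distributional $2$-form. The form $\tau$ is closed and supported in $A$. Its components of weight at most $Q-h=c+1$ vanish. With $\sigma$ from Lemma \ref{lem:uc},
\[
\int\tau\wedge\varphi=\int\sigma\wedge d\varphi=0,
\]
because near $A$ the last integrand has weight at least $c+2+h=Q+1$. The claim follows from the Hahn--Banach theorem.

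Given $\varepsilon>0$, write $\varphi=d\psi+\omega+\zeta+\rho$ with $\|\rho\|<\varepsilon$. Near $A$, the form $d\rho=d\varphi-d\omega$ has weight at least $h$. Therefore
\begin{align*}
|Z_i(\varphi)|&=|Z_i(\omega)+Z_0(\rho)+W_i(d\rho)|\\
&\le\Mass_h(Z_i)\sup|\omega|+\varepsilon\,\Mass_0(Z_0)+\varepsilon\,\Mass_h(W_i).
\end{align*}
Let $i\to\infty$ and then $\varepsilon\to0$. Finally, if $d\varphi=0$ near $A$, then $Z_i(\varphi)=Z_0(\varphi)$ for all $i$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

Let $M$ be as in the theorem. Fix $o\in M$ and $R_0>0$ such that $K_0:=M\cap\overline B(o,R_0)$ is compact and lies in a chart of $M$. We orient this chart and put $B_0:=B(o,R_0/2)$. For $r=2^{-j}$, $j\ge0$, choose maximal $r$-separated sets $N_r\subset M$ with $N_r\subset N_{r/2}$.

\subsection{Fundamental cycles with bounded coefficients}\

\begin{lemma}\label{lem:cycles}
For every sufficiently small $r=2^{-j}$ there are an $m$-chain $z_r$ with vertices in $N_r$ and an $(m+1)$-chain $w_r$ with vertices in $N_{r/2}$, made of tuples of diameter $\lesssim r$, with the following properties.
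\begin{enumerate}
\item On $B_0$, the coefficients of $z_r$ and $w_r$ are $\lesssim1$ in absolute value, $\partial z_r=0$, and $\partial w_r=z_{r/2}-z_r$.
\item For every $t\ge1$ there is $t'$ such that the following holds when $r$ is small and $x\in M\cap B_0$. If $w$ is a chain with vertices in $M$ and tuples of diameter at most $tr$, then $\partial w$ is not a nonzero multiple of $z_r$ on $B(x,t'r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C^t$ be the complex of chains with vertices in $N_r$ and tuples of diameter at most $tr$. We only use degrees up to $m+3$. The symbol $t'$ denotes a constant depending only on $t$, $\lambda$ and $G$, which may increase from line to line. Singular chains in $M$ are made of simplices of diameter at most $r$; this does not change the homology groups.

\emph{Step 1: comparison with singular chains.} Sending the vertices of a singular simplex to nearest points of $N_r$ defines a chain map $f$ into $C^3$. Conversely, linear local contractibility gives a chain map $g$ from $C^t$ to singular chains in $M$ such that $g(\sigma)$ lies within $t'r$ of $\sigma$. It is defined by induction on the degree, by filling the cycle $g(\partial\sigma)$ in a larger ball. The same induction gives chain homotopies from $gf$ to the identity and from $fg$ to the inclusion $C^t\to C^{t'}$. They move supports by at most $t'r$.

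Let $\mu$ be a singular chain representing the orientation class in $H_m(M,M\setminus K_0)$. For $E\subset B(o,R_0)$, write $E^-:=\{y:B(y,t'r)\subset E\}$. We have the following fact.
\begin{equation}\label{eq:high}
\begin{gathered}
\text{If $a\in C^t$ has degree greater than $m$ and $\partial a=0$ on $E$,}\\
\text{then $a=\partial b$ on $E^-$ for some $b\in C^{t'}$.}
\end{gathered}
\end{equation}
Indeed, let $K$ be the set of points of $M$ at distance at most $r$ from $E^-$. For $t'$ large, $K$ is compact and $\partial g(a)$ avoids $K$. By Proposition \ref{prop:hatcher}, $g(a)$ is a boundary modulo a chain that avoids $K$. Now apply $f$ and the chain homotopy.

\emph{Step 2: local representatives.} Let $x\in M\cap B(o,3R_0/4)$, let $\Lambda$ be large, and let $r$ be small depending on $\Lambda$. We claim that there is $b\in C^{t_1}$, with $t_1$ independent of $\Lambda$, such that
\begin{equation}\label{eq:local}
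\text{the coefficients of $f(\mu)-\partial b$ on $B(x,\Lambda r)$ are bounded by some $C(\Lambda)$.}
\end{equation}

Let $B':=B(x,8\lambda\Lambda r)$. Let $\mathcal Z$ be the group of $m$-chains $a\in C^3$ that are made of tuples meeting $B'$ and satisfy $\partial a=0$ on $B'$. For $a\in\mathcal Z$, the local degree of $g(a)$ is locally constant on $M\cap B(x,4\lambda\Lambda r)$. By linear local contractibility it has a constant value $\deg a$ on $M\cap\overline B(x,2\Lambda r)$. Proposition \ref{prop:hatcher} and Step 1 show that
\[
a-(\deg a)f(\mu)=\partial b\quad\text{on }B(x,\Lambda r),\quad\text{for some }b\in C^{t_1}.
\]
Conversely, if $a=\partial b$ on $B(x,\Lambda r)$ with $b\in C^{t_1}$, then applying $g$ gives $\deg a=0$. So the kernel of $\deg:\mathcal Z\to\mathbb Z$ consists exactly of these $a$. The map $\deg$ is onto, since the part of $f(\mu)$ that meets $B'$ has degree one.

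The group $\mathcal Z$ and this kernel are determined by the incidence relations of a family of tuples whose size is bounded in terms of $\Lambda$. There are only finitely many such configurations. Hence the quotient has a generator represented by a chain with coefficients bounded by some $C(\Lambda)$. This chain has degree $\pm1$, and \eqref{eq:local} follows.

\emph{Step 3: gluing.} Let $B=B(o,R)$ with $R\le3R_0/4$. Let $a\in C^t$ have degree at least $m$, and suppose that \eqref{eq:local} holds with $a$ in place of $f(\mu)$, for all large $\Lambda$ and all $x\in M\cap B$. We claim that $a-\partial b$ has bounded coefficients on $B$, for some $b$ made of tuples of diameter $\lesssim r$.

Take a maximal $\Lambda r$-separated subset of $M\cap B$. Split it into $\kappa$ classes that are $10\Lambda r$-separated, with $\kappa$ depending only on $G$. We treat the classes one after another. Suppose that, after subtracting a boundary, $a$ has bounded coefficients on a set $E$; initially $E=\emptyset$. Let $x$ belong to the next class.

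Choose $b$ so that $a-\partial b$ is bounded on $B(x,4\Lambda r)$. Then $\partial b$ is bounded on $E_x:=E\cap B(x,4\Lambda r)$. The equation $\partial b'=\partial b$ on $E_x$ is a solvable integer linear system from a finite list, so it has a bounded solution $b'$. By \eqref{eq:high}, $b-b'$ is a boundary on $E_x^-$. Subtracting this boundary from $b$, we may assume that $b$ is bounded on $E_x^-$.

Let $b_x$ be the part of $b$ that meets $B(x,2\Lambda r)$. If $\Lambda\ge t'$, then $a-\partial b_x$ is bounded on $E^-\cup B(x,2\Lambda r)$. The corrections for different $x$ in one class have disjoint supports, so we can make them simultaneously.

The constants $t'$ in these $\kappa$ rounds do not depend on $\Lambda$. Fix $\Lambda$ larger than their sum. Then the final set $E$ contains all the balls $B(x,\Lambda r)$, and these cover $M\cap B$. This proves the claim.

\emph{Step 4: conclusion.} Steps 2 and 3 give a chain $z_r=f(\mu)-\partial b$ with bounded coefficients on $B(o,3R_0/4)$. The chain $g(z_r)$ has local degree one at each point of $M\cap B_0$. To obtain (2), move the vertices of $w$ to $N_r$ and apply $g$.

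The chains $\mu$ used at the scales $r$ and $r/2$ represent the same class. Together with the prism operator, this gives an $(m+1)$-chain $a$ with $\partial a=z_{r/2}-z_r$ on $B(o,3R_0/4)$. It has vertices in $N_{r/2}$ and tuples of diameter $\lesssim r$. On a ball $B(x,2\Lambda r)$ with $x\in M\cap B_0$, the equation $\partial a'=\partial a$ has a bounded solution $a'$, as above. By \eqref{eq:high}, $a-a'$ is a boundary on $B(x,\Lambda r)$. So Step 3 applies to $a$, at the scale $r/2$, and produces $w_r$.
\end{proof}

\subsection{The dimension estimate}\

The following selection of scales is a variant of a known argument for microsets, compare \cite{FHKY19}.

\begin{lemma}\label{lem:scales}
Let $q>\dim_HM$ and $0<R_1\le R_0/2$. For arbitrarily large $J$ there are $x\in M$ and a dyadic number $R$, with $d(o,x)+R\le R_1$, such that the following holds for $0\le j\le J-2$: every $2^{-j}R$-separated subset of $M\cap B(x,R/2)$ has at most $2^{(j+2)q}$ points.
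\end{lemma}

\begin{proof}
Call $B(x,R)$ admissible if $x\in M$, $R$ is a power of two and $d(o,x)+R\le R_1$. Let $a_j$ be the minimum, over admissible balls, of the largest size of a $2^{-j}R$-separated subset of $M\cap B(x,R)$.

Suppose that $a_j\ge\kappa2^{jq}$ for some $\kappa>0$ and all $j$. Then each admissible ball of radius $R$ contains at least $\kappa2^{jq}$ admissible balls of radius $2^{-j-3}R$, at mutual distance at least $2^{-j-2}R$. Iteration gives a Cantor set in $K_0$. By the mass distribution principle, its dimension is at least $\log(\kappa2^{jq})/\log2^{j+3}$. This exceeds $\dim_HM$ for large $j$, which is impossible.

Hence there are arbitrarily large $J$ with $a_J2^{-Jq}\le a_i2^{-iq}$ for all $i\le J$. Let $B(x,R)$ realize $a_J$. Suppose that $M\cap B(x,R/2)$ contains $k$ points that are $2^{-j}R$-separated. The balls of radius $2^{-j-2}R$ around them are admissible, and they provide $ka_{J-j-2}$ points of $M\cap B(x,R)$ that are $2^{-J}R$-separated. Thus $k\le a_J/a_{J-j-2}\le2^{(j+2)q}$.
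\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The case of equality is Example \ref{ex:subgroup}. To prove the inequality, suppose that $\dim_HM<q<h$.

Put $U:=B(e,1)$ and fix a closed Euclidean ball $K\subset U$ centered at $e$. Let $\delta$ be a small dyadic number, to be chosen depending only on $G$ and $\lambda$. Apply Lemma \ref{lem:scales} with a small $R_1$ and a sequence $J_i\to\infty$. Translate and dilate so that the $i$-th ball becomes $B(e,8)$. Let $M_i$, $z^i_r$ and $w^i_r$ be the images of $M$ and of the chains from Lemma \ref{lem:cycles}, indexed by the rescaled radius. There are dyadic numbers $r_i\to0$ such that
\begin{equation}\label{eq:count}
\text{$z^i_r$ and $w^i_r$ have $\lesssim r^{-q}$ tuples meeting $B(e,2)$, for $r_i\le r\le\delta$.}
\end{equation}

Fix a maximal $\delta$-separated set $\Gamma\subset G$. Let $\Gamma_i$ be the set of its points within $\delta$ of $M_i\cap B(e,3)$. Take the part of $z^i_\delta$ that meets $B(e,2)$, move its vertices to nearest points of $\Gamma$, and call the result $\hat z_i$. The coefficients of $\hat z_i$ are bounded integers. After passing to a subsequence, $\Gamma_i=\Gamma_*$ and $\hat z_i=\hat z$ do not depend on $i$.

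Consider the currents $Z_0:=[\hat z]$ and $Z_i:=[z^i_{r_i}]$ in $U$. We have $\partial Z_0=0$ and $Z_i=Z_0+\partial W_i$. Here $W_i$ is the sum of a straightened prism and of the currents $[w^i_r]$ with $r_i<r\le\delta$. By \eqref{eq:straight} and \eqref{eq:count},
\[
\Mass_h(Z_i)\lesssim r_i^{h-q}\to0,\qquad \Mass_h(W_i)\lesssim\sum_{r=2^{-j}\le\delta}r^{h-q}<\infty .
\]
All simplices of $[\hat z]$, and all simplices of $Z_i$ and $W_i$ that intersect $U$, lie within $C_1\delta$ of $\Gamma_*$. The constant $C_1$ does not depend on $\delta$. Set
\[
A:=\{y\in U:\dist(y,\Gamma_*)\le C_1\delta\},\qquad O:=\{y\in G:\dist(y,\Gamma_*)<2C_1\delta\}.
\]

We claim that $[\hat z]$ is nonzero in $H_m(O,O\setminus K;\R)$. Otherwise $k[\hat z]=\partial b+b'$, where $k\ne0$ is an integer, $b$ and $b'$ are integer singular chains in $O$, and $b'$ avoids $K$. We may assume that their simplices have diameter $\lesssim\delta$. Replace each simplex by the tuple of its vertices, and move the vertices to $M_1$. By the prism operator, $kz^1_\delta$ is then the boundary of a chain in $M_1$, with tuples of diameter $\lesssim\delta$, on a ball around $e$ whose radius does not depend on $\delta$. For small $\delta$ this contradicts Lemma \ref{lem:cycles}(2), and the claim follows.

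In particular $A\ne U$, since otherwise excision would give $H_m(O,O\setminus K)=H_m(G,G\setminus K)=0$. By de Rham's theorem there is a closed $m$-form on $O$ that vanishes outside a compact subset of $U$ and has nonzero integral over $[\hat z]$. Multiply it by a cutoff function that is supported in $O$ and equals one near $\{\dist(\cdot,\Gamma_*)\le C_1\delta\}$. We obtain $\varphi\in\mathcal D^m(U)$ with $d\varphi=0$ near $A$ and $Z_0(\varphi)\ne0$. This contradicts Proposition \ref{prop:vanish}.
\end{proof}

\section{Proofs of Theorem \ref{thm:holder} and Theorem \ref{thm:lift}}

\subsection{Proof of Theorem \ref{thm:holder}}\

Let $I:=[-1,1]^m$ and suppose that $\alpha h>m$. Let $U$ be a ball centered at $f(0)$ whose closure misses $f(\partial I)$. By invariance of domain, $U\not\subset f(I)$.

By Tietze's theorem, $f^{-1}$ extends to a continuous map $G\to\R^m$. Let $\Phi$ be a smooth uniform approximation of this extension. Let $\nu$ be an $m$-form on $\R^m$ with integral one and support close to $0$. Let $\chi$ be a cutoff function that equals one near $f(I)$ and is supported in a thin neighborhood of $f(I)$. If these choices are fine enough, then
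\[
\varphi:=\chi\,\Phi^*\nu\in\mathcal D^m(U),
\]
and $\Phi\circ f$ has degree one over the support of $\nu$. Let $A\ne U$ be the intersection of $U$ with a closed neighborhood of $f(I)$ near which $\chi=1$. Then $d\varphi=0$ near $A$.

Triangulate the dyadic cubes of side $2^{-j}$ in $I$ in the standard way. Apply $f$ to the vertices of the fundamental chain to get a chain $z_j$. The prism operator between consecutive triangulations gives chains $w_j$ with $\partial[w_j]=[z_{j+1}]-[z_j]$ in $U$, for large $j$. Both $z_j$ and $w_j$ have bounded coefficients and consist of $\lesssim2^{jm}$ tuples of diameter $\lesssim2^{-j\alpha}$. By \eqref{eq:straight},
\[
\Mass_h([z_j])+\Mass_h([w_j])\lesssim2^{j(m-\alpha h)} .
\]
For $j\ge j_0$ these currents, restricted to $U$, are supported in $A$, and $\partial[z_j]=0$ in $U$. Moreover, $[z_j]$ is parametrized by maps on $I$ that converge uniformly to $f$, so $[z_j](\varphi)=1$ for large $j$. This contradicts Proposition \ref{prop:vanish}, applied with $Z_i:=[z_{j_0+i}]$. \qed

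\subsection{Proof of Theorem \ref{thm:lift}}\

The last assertion is Example \ref{ex:vortex}. Let $p\ge c+1$, and fix a Euclidean ball $D\Subset\Omega$. Choose a domain $U\Subset\Omega$ that contains $D$ and a ball $B_1$ near whose closure $u$ is continuous. Put $A:=U\setminus B_1$.

Let $k\ge0$ be smooth, supported in $B(e,1)$ and of integral one. For $0<t\le t_0$, with $t_0$ small, define on $U$
\[
u_t(x):=\int k(y)\,u(x\,\delta_ty)\,dy\in\mathbb C .
\]
Then $|\partial_tu_t|\lesssim t^{-1}$, and $|Xu_t|\lesssim t^{-j}$ for unit vectors $X\in V_j$. Let $F\in L^{c+1}$ be the maximal function of the horizontal gradient of $u$, restricted to a neighborhood of $\overline U$. The Poincar\'e inequality \cite{Je86} bounds the horizontal gradient of $u_t$ by $CF$, and it gives
\[
E_t:=\{x\in U:|u_t(x)|\le1/2\}\subset\{F\ge1/(Ct)\}.
\]
As in \cite{BBN05}, integrating over level sets of the maximal function yields
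\begin{equation}\label{eq:bad}
t^{-c-1}|E_t|\to0\ \text{ as }t\to0,\qquad\int_0^{t_0}t^{-c-2}|E_t|\,dt<\infty .
\end{equation}
By continuity, $E_t\subset A$ if $t_0$ is small.

Let $\theta$ be a smooth $1$-form on $\mathbb C$ that equals the angle form on $\{|z|\ge1/2\}$, and let $\beta:=d\theta$. We identify $2$-forms and $1$-forms with currents of dimension $m$ and $m+1$. The closed form $u_t^*\beta$ is supported in $E_t$, and
\[
u_{t_0}^*\beta-u_t^*\beta=d\int_t^{t_0}\beta(\partial_ru_r,du_r)\,dr .
\]
Forms of weight at least $h$ pair only with components of weight at most $c+1$. Such components of $u_t^*\beta$ are $\lesssim t^{-c-1}$. Those of the integrand are $\lesssim r^{-c-2}$ and are supported in $E_r$. By \eqref{eq:bad}, Proposition \ref{prop:vanish} applies with $Z_0=u_{t_0}^*\beta$ and $Z_i=u_{t_i}^*\beta$, for any sequence $t_i\to0$.

Let $Y$ be a smooth, divergence-free horizontal vector field with compact support in $D$. Its contraction with the volume form equals $d\varphi$ for some $\varphi\in\mathcal D^m(D)$, and has weight $Q-1\ge h$. Let $\xi$ be the horizontal $1$-form $u^*\theta\in L^p(U)$. The horizontal gradients of $u_t$ converge weakly in $L^{c+1}$, and $u_t\to u$ boundedly almost everywhere. Hence
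\[
\int\xi(Y)\,dx=\lim_{i\to\infty}\int u_{t_i}^*\theta\wedge d\varphi=\lim_{i\to\infty}Z_i(\varphi)=0 .
\]

Let $B\Subset D$ be a ball. Averaging the left translates of a closed horizontal curve in $B$ against a mollifier produces a field $Y$ as above. So the left mollifications of $\xi$ have zero integral over all closed horizontal curves in $B$. They are therefore horizontal differentials of functions on $B$. By the Poincar\'e inequality, $\xi$ itself is the horizontal differential of some $\vartheta\in W^{1,p}(B)$. Then $ue^{-i\vartheta}$ is constant on $B$, and we may take the constant to be one.

Thus $u$ has liftings near every point of $\Omega$. Two of them differ locally by a constant in $2\pi\mathbb Z$. Since $\Omega$ is simply connected, they can be patched to a global lifting. \qed

\section{Examples}

In the first two examples, $\pi$ denotes a surjective graded homomorphism $\g\to\f_c$, and also the corresponding homomorphism of groups.

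\begin{example}\label{ex:subgroup}
There is a homogeneous subgroup $M\subset G$ of codimension two that is linearly locally contractible and has Hausdorff dimension $Q-c-1$.
\end{example}

\begin{proof}
The span of $Y_1,\dots,Y_{c-1}$ is a graded subalgebra of $\f_c$; it is $\{0\}$ if $c=1$. Let $M$ be the subgroup corresponding to its preimage under $\pi$. The two missing directions have weights $1$ and $c$. So the Haar measure of $M$ gives a ball of radius $r$ centered on $M$ a measure proportional to $r^{Q-c-1}$. This determines the Hausdorff dimension. Dilations contract each such ball of $M$ within itself.
\end{proof}

\begin{example}\label{ex:vortex}
There is a map $u:G\to\mathbb S^1$ that is smooth outside a closed set of measure zero, belongs to $W^{1,p}_{\rm loc}$ for all $1\le p<c+1$, and has no $W^{1,1}$ lifting near $e$.
\end{example}

\begin{proof}
The group of $\f_c$ has coordinates $(x,y_1,\dots,y_c)$, centered at the identity, in which
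\[
X=\partial_x,\qquad Y_1=\sum_{j=1}^c\frac{x^{j-1}}{(j-1)!}\,\partial_{y_j}.
\]
The map $P:=(x,y_c)\circ\pi:G\to\R^2$ is a submersion. Put $\varrho(x,y):=(x^{2c}+y^2)^{1/(2c)}$, and let $v(x,y)$ be the unit complex number in the direction of $x/\varrho+iy/\varrho^c$. Let $u:=v\circ P$.

The horizontal derivatives of $u$ are linear combinations of $\partial_xv$ and $x^{c-1}\partial_yv$, composed with $P$. By homogeneity they are $\lesssim1/(\varrho\circ P)$. The set $\{\varrho<\varepsilon\}$ has area comparable to $\varepsilon^{c+1}$. Cutting off near $P^{-1}(0)$, we conclude that $u\in W^{1,p}_{\rm loc}$ for $p<c+1$. A $W^{1,1}$ lifting would be smooth outside $P^{-1}(0)$. This is impossible, because $u$ has degree one on arbitrarily small loops near $e$.
\end{proof}

\begin{example}\label{ex:gap}
The following Carnot groups have $c=1$, so that the least dimension in Theorem \ref{thm:main} is $Q-2$.
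\begin{enumerate}
\item The quaternionic Heisenberg group of dimension seven. It has $Q=10$ and $w(G)\ge3$.
\item The group with real Lie algebra $\f_s\otimes\mathbb C$, where $s\ge2$. It has $Q=s^2+s+2$ and $w(G)\ge s+1$.
\end{enumerate}
\end{example}

\begin{proof}
If $c\ge2$, then $\g$ maps onto $\f_2$. In that case $d_0\theta$ has rank two on $V_1$ for some $\theta\in V_2^*$. In both examples $V_1=\R^4$, and $d_0\theta$ is nondegenerate for every $\theta\ne0$. Indeed, in (1) it has the form $\langle av,v'\rangle$ with a nonzero imaginary quaternion $a$. In (2) it has the form $\operatorname{Re}(a\det(v,v'))$ on $\mathbb C^2$ with a nonzero complex number $a$. Hence $c=1$.

In (1), the map $d_0$ sends the twelve-dimensional space $V_2^*\wedge V_1^*$ to the four-dimensional space $\Lambda^3V_1^*$. So there is a nonzero closed $2$-form of weight three. In (2), let $X^*,Y_j^*$ be the complex dual basis. Then $\operatorname{Re}(X^*\wedge Y_s^*)$ is a nonzero closed $2$-form of weight $s+1$. Neither form is exact, since its weight exceeds the step of the group.
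\end{proof}

\end{document}
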